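\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\D}{\mathcal D}
\newcommand{\W}{\mathcal W}

\title{2-Layer and Outer Min-$k$-Planarity in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, for every fixed $k$, min-$k$-planarity can be tested in polynomial time both on two layers and on a circle. The 2-layer case answers a question of Kobayashi, Okada, and Wolff. The same method tests outer 1-gap-planarity in polynomial time, answering a question of Bae et al., and extends to a large family of crossing conditions definable in monadic second-order logic. In contrast, outer $k$-matching-planarity is NP-complete for every fixed $k\ge2$.
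\end{abstract}

\section{Introduction}

An \emph{outer drawing} of a graph places the vertices on a circle, and a \emph{2-layer drawing} of a bipartite graph places its two vertex classes on two parallel lines. In both models the edges are straight segments. Several recognition problems that are hard for unrestricted drawings become tractable in these models. For example, a drawing is \emph{$k$-planar} if no edge has more than $k$ crossings. After a quasi-polynomial algorithm for the outer case by Chaplick et al.~\cite{CKLLW}, Kobayashi, Okada, and Wolff~\cite{KOW} showed that 2-layer and outer $k$-planarity can be tested in polynomial time for fixed $k$.

We study two relaxations of $k$-planarity in which an edge may have arbitrarily many crossings. A drawing is \emph{min-$k$-planar} if, of any two crossing edges, at least one has at most $k$ crossings~\cite{WT,minK}. It is \emph{$k$-gap-planar} if each crossing can be assigned to one of its two edges so that no edge receives more than $k$ crossings~\cite{gap}.

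For unrestricted drawings, both recognition problems are NP-hard already for $k=1$~\cite{Okada,gap}. Kobayashi, Okada, and Wolff~\cite{KOW} asked whether 2-layer min-$k$-planar graphs can be recognized in polynomial time for fixed $k$. Bae et al.~\cite{gap} asked whether 1-gap-planarity becomes polynomial when all vertices must lie on the outer boundary. We answer both questions positively.

\begin{theorem}\label{thm:layer}
Given an $n$-vertex bipartite graph and an integer $k\ge1$, one can decide in time $2^{O(k^2)}n^{O(k)}$ whether it has a 2-layer min-$k$-planar drawing. The same holds for 2-layer $k$-gap-planar drawings.
\end{theorem}

\begin{theorem}\label{thm:outer}
For $n$-vertex graphs and $k\ge1$, outer min-$k$-planarity can be tested in time $n^{O(k)}$, outer 1-gap-planarity in polynomial time, and outer $k$-gap-planarity in time $n^{O(k\log n)}$.
\end{theorem}

In particular, outer $k$-gap-planarity is not NP-hard for any fixed $k$ unless the Exponential Time Hypothesis fails, although outer 2-gap-planar graphs have unbounded treewidth~\cite{HIMW}.

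Our starting point is the algorithm of Kobayashi and Okada~\cite{KO} for 2-layer fan-planarity. They delete redundant twins until the degree is bounded, and then add their crossing condition to a dynamic program from~\cite{KOW}. We follow this plan. Their two steps are linked by the fact that a fan-planar drawing of bounded degree has a bounded number of crossings per edge, and this fact has no counterpart here. For instance, a zigzag path on two layers, closed to a cycle by one long edge, is min-1-planar. We replace it with a criterion (Lemma~\ref{lem:comb}) under which a drawing can be cut recursively along chords that meet few edges. Such decompositions were introduced by Firman et al.~\cite{FGKOW}.

Moreover, the plan does not depend on the particular crossing condition, as we show in Section~\ref{sec:mso}.

\begin{theorem}\label{thm:mso}
Fix $s\ge2$ and a class $\D$ of drawings defined by a sentence of monadic second-order logic.
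\begin{enumerate}
\item Suppose that $\D$ consists of 2-layer drawings, is closed under deleting vertices, and has no drawing in which $s$ disjoint edges all cross the same $s$ edges. Then one can decide in polynomial time whether a connected bipartite graph has a drawing in $\D$.
\item Suppose that $\D$ consists of outer drawings whose crossing graphs have no $K_{s,s}$ minor. Then one can decide in polynomial time whether a 2-connected graph has a drawing in $\D$.
\end{enumerate}
\end{theorem}

The connectivity assumptions are harmless for conditions that can be checked separately on the components of the crossing graph. Part~1 with $s=2$ thus contains the main theorem of~\cite{KO}. Its last hypothesis cannot be dropped unless $\mathrm P=\mathrm{NP}$, because 2-layer quasi-planarity is NP-complete~\cite{ADDFP}.

Finally, the hypothesis of part~1 does not suffice on a circle. A drawing is \emph{$k$-matching-planar} if no edge is crossed by $k+1$ disjoint edges. Hendrey, Karol, and Wood~\cite{HKW} proved that outer $k$-matching-planar graphs have bounded treewidth, and Odak, Rollin, and Scheele~\cite{ORS} studied the 2-layer version.

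\begin{theorem}\label{thm:hard}
For every fixed $k\ge2$, outer $k$-matching-planarity is NP-complete, even for 2-connected graphs.
\end{theorem}

\paragraph{Notation and Terminology.}
Let $G=(V,E)$ be a simple graph with $n$ vertices. We identify an outer drawing with a linear order $<$ on $V$, read around the circle. Edges $ac$ and $bd$ \emph{cross} if $a<b<c<d$. Rotating or reversing the order does not change the crossings. For a 2-layer drawing with layers $X$ and $Y$, we list $X$ from left to right and then $Y$ from right to left. This preserves the crossings, so 2-layer drawings are the outer drawings in which $X$ precedes $Y$.

The \emph{crossing graph} of a drawing has vertex set $E$, with two edges adjacent if they cross. Two edge sets form a \emph{grid} if every edge of one crosses every edge of the other, and an \emph{$s$-grid} if both also have size $s$.

A \emph{charging} declares some edges \emph{heavy} and charges each crossing to one or both of its edges, so that no edge is charged more than $k$ times. It obeys one of two rules.
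\begin{itemize}
\item \emph{Min rule:} no two heavy edges cross, and each crossing is charged to exactly those of its edges that are not heavy.
\item \emph{Gap rule:} no edge is heavy, and each crossing is charged to exactly one of its edges.
\end{itemize}
A drawing is min-$k$-planar if and only if it has a charging under the min rule: take the edges with more than $k$ crossings as heavy. It is $k$-gap-planar if and only if it has one under the gap rule. We fix one rule and call a drawing \emph{admissible} if it has a charging. Subdrawings of admissible drawings are admissible. We assume $k<n^2$, since otherwise all drawings are admissible.

\begin{observation}\label{obs:sparse}
In an admissible drawing, any $p$ edges have at most $kp$ crossings among them. In particular, there is no $(2k+1)$-grid.
\end{observation}

\section{2-Layer Min-$k$-Planarity and $k$-Gap-Planarity}

\subsection{Degree Reduction}

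We first show that a large degree can only come from degree-1 neighbors, and that most of these are redundant.

Consider a 2-layer drawing, an integer $s\ge1$, a vertex $v$, and some of its neighbors $y_1,\dots,y_d$, listed from left to right, with $d\ge2s$. A vertex of their layer is \emph{central} if it lies strictly between $y_s$ and $y_{d-s+1}$. Let $E^*$ consist of the edges that avoid $v$ and either have a central end or cross an edge from $v$ to a central vertex.

\begin{observation}\label{obs:fan}
The set $E^*$ is the union of two sets, each of which forms a grid with $s$ edges incident to $v$.
\end{observation}
\begin{proof}
Let $xy\in E^*$, with $x$ in the layer of $v$. If $x$ is left of $v$, then $y$ is central or lies to the right of a central vertex. Hence $xy$ crosses $vy_1,\dots,vy_s$. Symmetrically, if $x$ is right of $v$, then $xy$ crosses $vy_{d-s+1},\dots,vy_d$.
\end{proof}

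In this subsection we take $s=2k+1$. By Observations~\ref{obs:sparse} and~\ref{obs:fan}, we have $|E^*|\le4k$ in every admissible drawing.

\begin{lemma}\label{lem:nonleaf}
If a vertex $v$ has more than $8k+2$ neighbors of degree at least~2, then $G$ has no admissible 2-layer drawing.
\end{lemma}
\begin{proof}
Take these neighbors as $y_1,\dots,y_d$. In any 2-layer drawing, at least $4k+1$ of them are central, and each of those contributes a different edge to $E^*$.
\end{proof}

\begin{lemma}\label{lem:leaf}
Suppose that $v$ has more than $4k^2+4k+3$ neighbors of degree~1, and let $z$ be one of them. Then $G$ has an admissible 2-layer drawing if and only if $G-z$ has one.
\end{lemma}
\begin{proof}
Only the backward direction needs an argument. Fix a 2-layer drawing of $G-z$ with a charging, and take the remaining degree-1 neighbors of $v$ as $y_1,\dots,y_d$. At least $4k^2+1$ of them are central. Every edge crossing one of their edges is in $E^*$, and the edges of $E^*$ are charged at most $4k^2$ times in total. Hence there is a central $y_i$ such that every crossing of $vy_i$ is charged to $vy_i$ alone.

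Insert $z$ next to $y_i$. The edge $vz$ crosses the same edges as $vy_i$. Make it heavy exactly if $vy_i$ is heavy, and charge its crossings to $vz$ alone. This obeys the rule, charges $vz$ at most $k$ times, and adds no charge to another edge.
\end{proof}

We call $G$ \emph{reduced} if Lemma~\ref{lem:leaf} does not apply. Adding the two bounds gives the following.

\begin{lemma}\label{lem:degree}
A reduced graph with an admissible 2-layer drawing has maximum degree at most $4k^2+12k+5$.
\end{lemma}

\subsection{Algorithm}

Until the last paragraph of this subsection we work with arbitrary outer drawings, so that we can reuse the results later.

\paragraph{Decompositions of Small Width.}
A \emph{window} is a triple $\tau=(u,v,I)$, where $u\ne v$ are vertices and $I\subseteq V\setminus\{u,v\}$. Put $U=I\cup\{u,v\}$. An edge is \emph{inner} if both its ends are in $U$, and \emph{piercing} if it joins $I$ to $V\setminus U$. We write $\Pi(\tau)$ for the set of piercing edges. The window \emph{splits} into $(u,m,I_1)$ and $(m,v,I_2)$ if $I$ is the disjoint union of $I_1$, $\{m\}$, and $I_2$.

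In a drawing, each pair $u<v$ defines the window in which $I$ is the set of vertices between $u$ and $v$. A \emph{decomposition} of the drawing is a binary tree of such windows in which the root has $U=V$, the leaves have $I=\emptyset$, and every other window splits into its two children. Its \emph{width} is the maximum of $|\Pi(\tau)|$ over its windows. The \emph{width} of the drawing is the least width of a decomposition.

When discussing width, we assume that $n\ge2$ and that no vertex is isolated. Replace each vertex by a block of consecutive \emph{points}, one for each incident edge, so that edges with a common end do not cross. Geometrically, we cut the drawing along a slightly smaller circle. The crossing graph does not change. Number the points $1,\dots,2|E|$ and call the half-integers between them \emph{slots}. An edge \emph{covers} the points and slots strictly between its two points.

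For $t,d\ge1$, a \emph{$(t,d)$-comb} consists of an interval $P$ of points and two edge sets $F$ and $R$ such that
\begin{itemize}
\item $F$ has $t$ edges, each with exactly one point in $P$, these points being $x_1<\dots<x_t$;
\item every edge of $R$ has both points in $P$; and
\item every slot from $x_1-\frac12$ to $x_t+\frac12$ is covered by more than $d$ edges of $R$.
\end{itemize}
An edge of $R$ that covers a slot next to $x_i$ also covers $x_i$. An edge of $R$ that covers $x_i$ crosses the edge of $F$ at $x_i$.

\begin{lemma}\label{lem:comb}
A drawing with no $(t,d)$-comb has width at most $w=t+2d$.
\end{lemma}
\begin{proof}
For an interval $P$ of points, let $\partial P$ be the set of edges with exactly one point in $P$. We claim that if $|P|\ge2$ and $|\partial P|\le w$, then $P$ can be partitioned into nonempty intervals $P_1<P_2$ with $|\partial P_1|,|\partial P_2|\le w$.

If $|\partial P|<w$, let $P_1$ consist of the first point of $P$. Otherwise, let $z_1<\dots<z_w$ be the points in $P$ of the edges of $\partial P$. Let $F$ consist of the edges at $z_{d+1},\dots,z_{d+t}$, and let $R$ consist of all edges with both points in $P$. Since this is not a comb, some slot from $z_{d+1}-\frac12$ to $z_{d+t}+\frac12$ is covered by at most $d$ edges of $R$. Cut $P$ at that slot. Each part contains at least one and at most $d+t$ of the points $z_i$, which proves the claim.

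Apply the claim recursively, starting from the interval of all points. For an interval $P=[i,j]$ that arises, let $u(P)$ be the vertex owning point $i$. Let $v(P)$ be the vertex owning point $j+1$, or the last vertex if $j=2|E|$. If $u(P)\ne v(P)$, let $\tau(P)$ be their window. All points of vertices strictly between $u(P)$ and $v(P)$ are in $P$, and no point of a vertex before $u(P)$ or after $v(P)$ is in $P$. Thus $\Pi(\tau(P))\subseteq\partial P$.

If $|P|=1$, then $u(P)$ and $v(P)$ are equal or consecutive. Otherwise, put $m=v(P_1)=u(P_2)$. If $m$ lies strictly between $u(P)$ and $v(P)$, then $\tau(P)$ splits into $\tau(P_1)$ and $\tau(P_2)$. If it does not, then $\tau(P)$, when defined, equals $\tau(P_1)$ or $\tau(P_2)$. Hence these windows form a decomposition of width at most $w$.
\end{proof}

\begin{lemma}\label{lem:layerwidth}
For $s\ge2$, a 2-layer drawing with no $s$-grid has width at most $4s-3$.
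\end{lemma}
\begin{proof}
Suppose that there is a $(2s-1,s-1)$-comb. Some $s$ of the points $x_i$ belong to the same layer. If this layer is $X$, consider $s$ edges of $R$ covering the first of these points. They end in $Y$, so they cover all $s$ points, and we obtain an $s$-grid. If the layer is $Y$, use the last point instead. Hence there is no such comb, and Lemma~\ref{lem:comb} applies.
\end{proof}

\paragraph{The Dynamic Program.}
For a family $\W$ of windows, a \emph{$\W$-drawing} is a drawing that has a decomposition with all windows in $\W$. The next lemma adapts the algorithm of~\cite{KOW} for outer $k$-planarity.

\begin{lemma}\label{lem:dp}
Given $w\ge2$ and a family $\W$ of windows with at most $w$ piercing edges each, one can decide whether $G$ has an admissible $\W$-drawing in time $(kw)^{O(w)}(n|\W|)^{O(1)}$.
\end{lemma}
\begin{proof}
We define the \emph{arrangements} of $\tau=(u,v,I)\in\W$, which are orders on $U$, recursively. If $I=\emptyset$, the only arrangement is $u<v$. Otherwise, we concatenate, at their common vertex, arrangements of two windows of $\W$ into which $\tau$ splits. The $\W$-drawings are exactly the arrangements of windows with $U=V$.

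Suppose that $U$ is an interval of a drawing. An inner edge $e$ crosses a disjoint edge $f$ if and only if exactly one end of $f$ lies between the ends of $e$. In that case $f$ is inner or piercing. Thus the order on $U$ determines all crossings that involve an inner edge, and we call these crossings \emph{settled}. A \emph{partial charging} decides which inner and piercing edges are heavy, and charges the settled crossings according to the rule, at most $k$ times per edge.

The \emph{trace} of an arrangement with a partial charging consists of
\begin{itemize}
\item the order $\pi$ induced on the ends in $I$ of the piercing edges,
\item the set of heavy piercing edges, and
\item the number $c(e)$ of charges on each piercing edge $e$.
\end{itemize}
A window has at most $w!\,2^w(k+1)^w$ possible traces. We compute those that occur, in order of increasing $|I|$. For $I=\emptyset$, exactly the empty trace occurs.

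Suppose that $\tau$ splits into $\tau_1=(u,m,I_1)$ and $\tau_2=(m,v,I_2)$. Put
\[
A=\Pi(\tau_1)\cup\Pi(\tau_2)\cup\Pi(\tau)\cup(\{uv\}\cap E),
\]
so $|A|\le3w+1$. An edge that is inner for $\tau$ but for neither child joins $\{u\}\cup I_1$ to $I_2\cup\{v\}$, so it lies in $A$. Hence the inner and piercing edges of $\tau$ are partitioned into the inner edges of $\tau_1$, the inner edges of $\tau_2$, and $A$. An inner edge of one child is neither inner nor piercing for the other. Therefore the settled crossings of $\tau$ are partitioned into those of $\tau_1$, those of $\tau_2$, and the \emph{new} crossings, which are the settled crossings between two edges of $A$.

An edge of $A$ with an end in $I_i$ belongs to $\Pi(\tau_i)$. So the ends in $U$ of the edges of $A$ appear in the order $u,\pi_1,m,\pi_2,v$, and this order determines the new crossings and $\pi$. It follows that the traces of $\tau$ arising from this split are exactly those obtained as follows.
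\begin{enumerate}
\item Choose occurring traces of $\tau_1$ and $\tau_2$ that agree on which edges of $\Pi(\tau_1)\cap\Pi(\tau_2)$ are heavy.
\item Decide which of the other edges of $A$ are heavy.
\item Charge the new crossings according to the rule, so that for every $e\in A$ the sum of $c_1(e)$, $c_2(e)$, and the new charges on $e$ is at most $k$. Here $c_i(e)=0$ if $e\notin\Pi(\tau_i)$. For $e\in\Pi(\tau)$, this sum is $c(e)$.
\end{enumerate}
Indeed, a partial charging of $\tau$ restricts to such data. Conversely, such data combine to a partial charging, because an inner edge of a child is charged only within that child.

For step~3, we process the new crossings one by one and keep the set of attainable charge vectors in $\{0,\dots,k\}^A$. Each split therefore takes time $(kw)^{O(w)}n^{O(1)}$. If $U=V$, then all crossings are settled, so we accept exactly when such a window has a trace.
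\end{proof}

\paragraph{Enumerating the Windows.}
We now prove Theorem~\ref{thm:layer}. Components can be drawn side by side, so assume that $G$ is connected and $n\ge2$. Apply Lemma~\ref{lem:leaf} exhaustively, and reject if the maximum degree $\Delta$ exceeds the bound of Lemma~\ref{lem:degree}. By Observation~\ref{obs:sparse} and Lemma~\ref{lem:layerwidth}, every admissible 2-layer drawing has width at most $w=8k+1$.

As in Saxe's bandwidth algorithm~\cite{Saxe}, we recover a window from its boundary. If $\tau=(u,v,I)$ and $F=\Pi(\tau)$, then $I$ is a union of components of $G-\{u,v\}-F$. Each component contains a neighbor of $u$ or $v$, or an end of an edge of $F$, so there are at most $2\Delta+2|F|$ components. We can therefore list all windows with at most $w$ piercing edges in time $2^{O(\Delta+w)}n^{O(w)}$.

Let $\W$ be this list without the windows $(u,v,\emptyset)$ with $u\in Y$ and $v\in X$. In a $\W$-drawing, no vertex of $Y$ is immediately followed by a vertex of $X$. Hence the $\W$-drawings are exactly the 2-layer drawings of width at most $w$. Lemma~\ref{lem:dp} completes the proof of Theorem~\ref{thm:layer}.

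\section{Outer Min-$k$-Planarity and $k$-Gap-Planarity}

On a circle we cannot bound the degree, since 2-connected outerplanar graphs already have vertices of large degree and no twins. However, the degree bound served only to limit the number of components in a window. We first bound the width and then obtain such a limit from 2-connectivity.

\subsection{Width Bounds}

The first bound is due to Firman et al.~\cite{FGKOW}, with a better constant. We include a short proof for completeness.

\begin{lemma}\label{lem:minwidth}
An outer min-$k$-planar drawing has width at most $3k+1$.
\end{lemma}
\begin{proof}
Suppose that there is a $(k+1,k)$-comb. The edge of $F$ at $x_1$ has more than $k$ crossings, so every edge of $R$ covering $x_1$ has at most $k$. Among these edges, let $e$ have the largest right point $b$. Then $b<x_{k+1}$, since otherwise $e$ crosses all of $F$. Thus more than $k$ edges of $R$ cover the slot $b+\frac12$. By the choice of $e$, none of them covers $x_1$. So they all start between $x_1$ and $b$ and cross $e$, a contradiction. Now apply Lemma~\ref{lem:comb}.
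\end{proof}

For the other bounds, we peel a comb into layers.

\begin{lemma}\label{lem:chains}
Let $J$ be a nonempty interval of slots, each covered by at least $2r-1$ edges of a set $R$. Then $R$ has disjoint subsets $C_1,\dots,C_r$ such that
\begin{enumerate}
\item each $C_i$ covers all of $J$, and each of its edges covers a slot of $J$;
\item each $C_i$ induces a connected subgraph of the crossing graph; and
\item for $i<j$, no edge of $C_j$ covers both points of an edge of $C_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call an edge of $R$ \emph{maximal} if no edge of $R$ covers both its points. The maximal edges cover $J$. Let $C_1$ be an inclusion-minimal set of maximal edges covering $J$. Among three intervals with a common element, one lies in the union of the other two, so $C_1$ covers each slot at most twice.

Sorting $C_1$ by left points also sorts it by right points. If two successive edges did not cross, the slot just after the right point of the first would lie in $J$ and be uncovered. Hence $C_1$ is connected in the crossing graph. Remove $C_1$ from $R$ and repeat.
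\end{proof}

The next lemma is a variant of a result of Hickingbotham et al.~\cite{HIMW}, who bound the treewidth of $G$ under the same kind of hypothesis.

\begin{lemma}\label{lem:minor}
Let $t\ge1$ and $r\ge2$. An outer drawing whose crossing graph has no $K_{t,r}$ minor has width at most $t+4r-4$. In particular, an outer 1-gap-planar drawing has width at most~7.
\end{lemma}
\begin{proof}
Given a $(t,2r-2)$-comb, apply Lemma~\ref{lem:chains} to the slots from $x_1-\frac12$ to $x_t+\frac12$. Every edge of $F$ crosses an edge of every $C_i$, so contracting the sets $C_i$ gives a $K_{t,r}$ minor. The first statement now follows from Lemma~\ref{lem:comb}.

For a 1-gap-planar drawing, Observation~\ref{obs:sparse} shows that each component of the crossing graph has at most one cycle. Such a graph has no $K_{3,2}$ minor.
\end{proof}

For larger $k$ we obtain a logarithmic bound. It is related to the theorem of An, Oh, and Xue~\cite{AOX} that sparse outerstring graphs have logarithmic treewidth.

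\begin{lemma}\label{lem:gapwidth}
An outer $k$-gap-planar drawing has width at most $6k+4r+1$, where $r=2+k\lceil\log_2(kn^2)\rceil$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:comb}, it suffices to exclude a $(t,d)$-comb with $t=2k+1$ and $d=2k+2r$. Suppose that one exists. Since there is no $(2k+1)$-grid, at most $2k$ edges of $R$ cover all of $x_1,\dots,x_t$. Discard them, and apply Lemma~\ref{lem:chains} to the slots from $x_1-\frac12$ to $x_t+\frac12$.

Let $e\in C_i$. It covers one of these slots but not all of $x_1,\dots,x_t$, so it has a point $y$ with $x_1<y<x_t$. For each $j>i$, some edge of $C_j$ covers the slot $y+\frac12$, and hence covers $y$. By property~3, this edge crosses $e$.

Put $N_j=|C_1|+\dots+|C_j|$ and $S_j=N_1+\dots+N_j$. For $2\le j\le r$, the number of crossings within $C_1\cup\dots\cup C_j$ is at least $\sum_{i<j}(j-i)|C_i|=S_{j-1}$. Observation~\ref{obs:sparse} gives $S_{j-1}\le kN_j$, and so $S_j\ge(1+1/k)S_{j-1}$. Since $S_1\ge1$ and $(1+1/k)^k\ge2$, we obtain
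\[
|E|\ge N_r\ge \frac{S_{r-1}}{k}\ge\frac{(1+1/k)^{r-2}}{k}\ge n^2,
\]
which is impossible.
\end{proof}

\subsection{Algorithm}

A graph has an admissible outer drawing if and only if each of its blocks has one. To attach a block at a cut vertex $v$, rotate its drawing so that $v$ is first and insert its other vertices directly after $v$. This creates no crossing between different blocks. So we may assume that $G$ is 2-connected.

\begin{lemma}\label{lem:components}
If $G$ is 2-connected and $\tau=(u,v,I)$ belongs to a decomposition of width at most $w$, then $G[I]$ has at most $3w+1$ components.
\end{lemma}
\begin{proof}
Assume $I\ne\emptyset$, and let $\tau_1=(u,m,I_1)$ and $\tau_2=(m,v,I_2)$ be the children of $\tau$. At most $w$ components contain an end of an edge of $\Pi(\tau)$, and one contains $m$.

Any other component $C$ has all its neighbors in $\{u,v\}$. By 2-connectivity it is adjacent to both, so there is a $u$--$v$ path whose interior is nonempty and lies in $C$. This path avoids $m$, so it has an edge from $\{u\}\cup I_1$ to $I_2\cup\{v\}$. That edge has an end in $C$ and belongs to $\Pi(\tau_1)\cup\Pi(\tau_2)$. Hence there are at most $2w$ such components.
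\end{proof}

Let $\W$ consist of the windows $(u,v,I)$ in which $I$ is a union of at most $3w+1$ components of $G-\{u,v\}-F$, for some set $F$ of at most $w$ edges. This family can be listed in time $n^{O(w)}$, and each of its windows has at most $w$ piercing edges. By Lemma~\ref{lem:components}, every drawing of width at most $w$ is a $\W$-drawing.

We apply Lemma~\ref{lem:dp} with $w=3k+1$ for min-$k$-planarity, $w=7$ for 1-gap-planarity, and $w=O(k\log n)$ for $k$-gap-planarity. These choices are justified by Lemmas~\ref{lem:minwidth}, \ref{lem:minor}, and~\ref{lem:gapwidth}. As $k<n^2$, the running time is $n^{O(w)}$ in each case, and Theorem~\ref{thm:outer} follows.

\section{Definable Crossing Conditions}\label{sec:mso}

We view a drawing as a structure with universe $V\cup E$, the incidence relation, the order on $V$, and, in the 2-layer case, a predicate for $X$. Let $q$ be the quantifier rank of the sentence defining $\D$. The \emph{type} of a structure is the set of monadic second-order sentences of rank at most $q$ that it satisfies.

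We use the standard composition theorem~\cite{CE,Mak} in the following form. For each finite signature of relations and constants there are finitely many types. Fix an operation that takes the disjoint union of finitely many structures, identifies some elements named by constants, renames or forgets constants, and redefines the relations by quantifier-free formulas that may test which structure an element comes from. Then the type of the result depends only on the types of the arguments.

\subsection{Degree Reduction}

Assume the hypotheses of Theorem~\ref{thm:mso}(1), and let $G$ be connected with $n\ge2$. Vertices with the same neighborhood are \emph{twins}. We use central vertices and $E^*$ as before, with the constant $s$ of the theorem.

In a drawing from $\D$, neither of the two sets in Observation~\ref{obs:fan} contains $s$ disjoint edges. By K\H{o}nig's theorem, $E^*$ has a vertex cover $C$ of size at most $2s-2$. Let $Z$ consist of $v$ and the vertices of $C$ in the layer of $v$. Then
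\begin{equation}\label{eq:Z}
|Z|\le2s-1,\quad\text{and}\quad N(y)\subseteq Z\ \text{ for every central vertex }y\notin C.
\end{equation}

\begin{lemma}\label{lem:twins}
There is a constant $M$, depending only on $\D$ and $s$, with the following property. If $z$ has at least $M$ twins other than itself, then $G$ has a drawing in $\D$ if and only if $G-z$ has one.
\end{lemma}
\begin{proof}
The forward direction holds because $\D$ is closed under deleting vertices. For the converse, take a drawing of $G-z$ in $\D$. Let $v$ be a neighbor of $z$, and take the twins of $z$ as $y_1,\dots,y_d$. Removing $C$ cuts the central vertices into at most $2s-1$ intervals. One of them, $L$, contains at least $(M-4s)/(2s-1)$ twins of $z$.

By~\eqref{eq:Z}, we can regard $L$ as a word whose letters are subsets of $Z$. Number the vertices of $Z$. To each such word we associate a structure consisting of its ordered vertices and their incident edges, each edge marked with the number of its end in $Z$. Let $\theta$ bound the number of types of these structures. It depends only on $q$ and $s$.

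Concatenating words is an operation covered by the composition theorem. So is inserting a word into the rest of the drawing, once we name the vertices of $Z$ and mark the vertices preceding $L$. Hence replacing $L$ by a word of the same type preserves membership in $\D$.

Choose $M=4s+(2s-1)(\theta+1)$. Two of the prefixes of $L$ that end in a twin of $z$ then have the same type. Thus $L=L_1L_2L_3$, where $L_2$ contains a twin of $z$ and $L_1L_2$ has the type of $L_1$. It follows that $L_1L_2L_2L_3$ has the type of $L$, so repeating $L_2$ gives a drawing in $\D$. Delete all the new vertices except one twin of $z$. The result is a drawing of $G$ in $\D$.
\end{proof}

\begin{lemma}\label{lem:msodegree}
Suppose that Lemma~\ref{lem:twins} does not apply and that $G$ has a drawing in $\D$. Then the maximum degree of $G$ is at most $\Delta=4s+2^{2s-1}M$.
\end{lemma}
\begin{proof}
Take all neighbors of a vertex $v$ as $y_1,\dots,y_d$, assuming $d\ge2s$. At most $4s$ of them are non-central or belong to $C$. By~\eqref{eq:Z}, the others fall into at most $2^{2s-1}$ classes of twins, each of size at most $M$.
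\end{proof}

\subsection{Algorithm}

For part~1 of Theorem~\ref{thm:mso}, apply Lemma~\ref{lem:twins} exhaustively, which keeps $G$ connected. Reject if the maximum degree exceeds $\Delta$. Now any $s\Delta$ edges include $s$ disjoint ones, because $G$ is bipartite and thus $\Delta$-edge-colorable. So no drawing of $G$ in $\D$ has an $s\Delta$-grid, and Lemma~\ref{lem:layerwidth} bounds its width by a constant $w$. Take $\W$ as in the proof of Theorem~\ref{thm:layer}.

For part~2, Lemma~\ref{lem:minor} gives the constant $w=5s-4$. Take $\W$ as in the proof of Theorem~\ref{thm:outer}. In both cases $\W$ has polynomial size, and every drawing of $G$ in $\D$ is a $\W$-drawing.

It remains to replace traces by types in Lemma~\ref{lem:dp}. To an arrangement of $\tau=(u,v,I)$ we associate the structure on $U$ and the inner and piercing edges. Constants name $u$, $v$, and the piercing edges, the latter listed in a fixed order of $E$.

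If $\tau$ splits into $\tau_1$ and $\tau_2$, we obtain its structure from theirs as follows. We identify the two copies of $m$ and of each edge in $\Pi(\tau_1)\cap\Pi(\tau_2)$, add the missing edges of $A$, and add the missing incidences between $A$ and $\{u,m,v\}$. Then we concatenate the orders and update the constants. This is one of finitely many operations covered by the composition theorem, and the three windows determine which one.

Hence we can compute, in polynomial time, the set of types of the arrangements of each window. When $U=V$, the structure is the drawing itself, so its type decides membership in $\D$. This proves Theorem~\ref{thm:mso}.

\section{Outer $k$-Matching-Planarity}

In this section we prove Theorem~\ref{thm:hard}. Fix $k\ge2$. Membership in NP is clear. For hardness, we pack paths into a rigid frame, a familiar device in layout problems (compare~\cite{LVW}).

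\subsection{Forcing Consecutive Vertices}

Let $G_0$ be a 2-connected graph in which some edges are marked as \emph{tight}. Form $G$ by extending each tight edge, with $2k+1$ new vertices, to a clique of size $2k+3$. Then $G$ is 2-connected.

\begin{lemma}\label{lem:tight}
The graph $G$ has an outer $k$-matching-planar drawing if and only if $G_0$ has one in which the ends of every tight edge are consecutive on the circle.
\end{lemma}
\begin{proof}
Given such a drawing of $G_0$, insert the new vertices of each clique between the ends of its tight edge. A new edge crosses only edges of its own clique, and it has at most $k$ vertices of that clique on one side. So the drawing is $k$-matching-planar.

Conversely, take an outer $k$-matching-planar drawing of $G$. Let $K$ be the clique of a tight edge $uv$, with vertices $g_0,\dots,g_{2k+2}$ in cyclic order. They divide the circle into $2k+3$ arcs. We claim that the neighbors of a vertex $z\notin K$ lie in the same closed arc as $z$.

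Say that $z$ lies between $g_0$ and $g_1$, and that a neighbor $z'$ is outside this closed arc. Then $z'$ lies strictly between $g_{k+1}$ and $g_0$ or strictly between $g_1$ and $g_{k+3}$, in the direction of increasing indices. These cases are symmetric, so assume the first. The edge $g_0g_{k+1}$ is crossed by $zz'$ and by $k$ disjoint edges joining $g_1,\dots,g_k$ to $\{g_{k+2},\dots,g_{2k+2}\}\setminus\{z'\}$. These $k+1$ edges are disjoint, a contradiction.

Every component of $G_0-\{u,v\}$ is adjacent to both $u$ and $v$. By the claim, it lies in an arc with ends $u$ and $v$. There is at most one such arc, so $u$ and $v$ are consecutive in the induced drawing of $G_0$.
\end{proof}

\subsection{Reduction}

We reduce from \textsc{3-Partition}, which is NP-complete for unary input~\cite{GJ}. We are given positive integers $s_1,\dots,s_{3m}$ with $m\ge2$, total sum $mT$, and $T/4<s_i<T/2$. The question is whether they can be divided into $m$ groups of sum $T$. Put $N=mT$.

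A \emph{guarded vertex} $r$ stands for a path $\ell_1\cdots\ell_{k-1}\,r\,\ell'_{k-1}\cdots\ell'_1$ together with the $k-1$ \emph{guards} $\ell_h\ell'_h$. For $0\le i<N$, the \emph{bead} $Q_i$ is a path of tight edges that consists of a vertex $q_i$, then a middle part, and then a guarded vertex $p_i$. The middle part is
\begin{itemize}
\item the path $b,a,x$ with the additional edge $bx$, if $i=0$;
\item a guarded vertex $r_j$, if $i=jT$ with $1\le j<m$; and
\item empty otherwise.
\end{itemize}
Add the \emph{connectors} $c_i=p_iq_{i+1}$, with indices modulo $N$, and the \emph{barriers} $ar_j$. Finally, for each $s_i$, add an \emph{item}: a path on $s_i$ new vertices whose first vertex is joined to $a$ and whose last vertex is joined to $b$. Only the edges of the bead paths are tight.

This defines $G_0$. It is 2-connected, because the beads and connectors contain a cycle through all $q_i$ and $p_i$, and all remaining vertices lie on open ears of this cycle. By Lemma~\ref{lem:tight}, the next lemma completes the proof of Theorem~\ref{thm:hard}.

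\begin{lemma}
The numbers can be divided into $m$ groups of sum $T$ if and only if $G_0$ has an outer $k$-matching-planar drawing in which the ends of every tight edge are consecutive.
\end{lemma}
\begin{proof}
Suppose that the groups exist. List the item vertices as $z_0,\dots,z_{N-1}$, group by group, with each item in path order. Use the cyclic order $Q_0,z_0,Q_1,z_1,\dots,Q_{N-1},z_{N-1}$. The crossings are as follows.
\begin{itemize}
\item Tight edges are uncrossed, each guard is crossed once, and $bx$ is crossed only by edges at $a$.
\item The connector $c_i$ is crossed only by its $k-1$ guards and by edges at $z_i$.
\item A barrier is crossed only by its $k-1$ guards and by edges at $b$.
\item An edge $az_i$ is crossed only by $c_i$ and by edges at $b$. An edge $bz_i$ is crossed only by $c_i$ and by edges at $a$.
\item An edge $z_iz_{i+1}$ of an item passes over a bead with empty middle part, so it is crossed only by $c_i$ and $c_{i+1}$.
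\end{itemize}
As $k\ge2$, the drawing is $k$-matching-planar.

Conversely, take a drawing as in the statement. Each bead occupies an arc, in path order or reversed. Read the circle so that the order begins with $a,x$ and ends with $q_0,b$.

We claim that at most one item vertex lies between the ends of any connector $c_i$. Let $Z$ be the set of such vertices. Every edge leaving $Z$ ends at $a$, at $b$, or at an item vertex outside $Z$, so it crosses $c_i$. If $|Z|\ge2$, then two disjoint edges leave $Z$, by Menger's theorem applied to $Z$ and $\{a,b\}$. Together with the $k-1$ guards of $p_i$, they give $k+1$ disjoint edges crossing $c_i$. This proves the claim.

Let the \emph{position} of a bead vertex be the number of item vertices preceding it. For $i\ge1$, all vertices of $Q_i$ have the same position. Moreover, $p_0$ has position $0$ and $q_0$ has position $N$. By the claim, each of the $N$ connectors changes the position by at most one. Hence $Q_i$ has position $i$ for $1\le i<N$, and exactly $jT$ item vertices precede $r_j$.

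The barrier $ar_j$ is crossed by the guards of $r_j$ and by $bx$, which are $k$ disjoint edges. So no edge within an item crosses it, and each item lies entirely before or entirely after $r_j$. The vertices $r_1,\dots,r_{m-1}$ therefore divide the items into $m$ groups with $T$ vertices each.
\end{proof}

\section{Conclusions}

We have shown that min-$k$-planarity is polynomial for every fixed $k$ on two layers and on a circle, as are 2-layer $k$-gap-planarity and outer 1-gap-planarity. Theorem~\ref{thm:hard} marks a limit of the approach. Its instances have many components attached to the same two vertices, and these components are paths of different lengths, which a twin rule cannot remove.

For outer $k$-gap-planarity with $k\ge2$, our bound is only quasi-polynomial, and we do not know whether a polynomial one exists. We also have not tried to optimize the exponents. Since 2-layer and outer $k$-planarity are XNLP-hard~\cite{KOW}, we expect that the exponents in Theorems~\ref{thm:layer} and~\ref{thm:outer} must depend on $k$, but we have not proved this.

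\end{document}
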